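\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\bd}[1]{\partial(#1)}
\newcommand{\Ex}{\mathbf{E}}
\newenvironment{xcase}[2]%
{\par\medskip\noindent\textbf{Case #1.} \emph{#2}\par\nopagebreak\smallskip\noindent}
{\hspace*{\fill}$\blacktriangle$\par\smallskip}

\title{\textbf{A gap below $11/4$ for the fractional chromatic number
of triangle-free subcubic graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Lidick\'y and Postle proved that, with two exceptions,
connected triangle-free subcubic graphs have fractional chromatic number
at most $11/4$, and conjectured that the bound drops once further graphs
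are excluded. We prove that it does: for some $\eps>0$, all but finitely
many 2-connected triangle-free subcubic graphs have fractional chromatic
number at most $11/4-\eps$. For girth at least eight, we obtain the
conjectured bound $8/3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Every proper 3-colouring of a pentagon spends a whole colour on a single
vertex, which suggests that three colours are more than the pentagon
needs. Indeed, if we pick one of its five pairs of non-adjacent vertices
at random, then each vertex is picked with probability $2/5$, as if $5/2$
colours had been enough.

In general, the \emph{fractional chromatic number} $\chi_f(G)$ is the
least total weight that can be placed on the independent sets of $G$ so
that every vertex is covered with weight at least one. We will use two
standard reformulations (see~\cite{SU}).

\begin{lemma}\label{l:equiv}
For a graph $G$ and a real number $k\geq1$, the following are equivalent:
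\begin{enumerate}[\quad(i)]
\item $\chi_f(G)\leq k$,
\item some random independent set contains each vertex with probability
  at least $1/k$,
\item for every $w\colon V(G)\to[0,\infty)$, some independent set $I$ has
  $w(I)\geq w(V(G))/k$.
\end{enumerate}
\end{lemma}

Our subject is triangle-free graphs that are \emph{subcubic}, that is, of
maximum degree at most three. Heckman and Thomas~\cite{HT1} conjectured
that they satisfy $\chi_f\leq14/5$. Bounds below 3 were obtained by Hatami
and Zhu~\cite{HZ} ($3-3/64$), Lu and Peng~\cite{LP} ($3-3/43$), Ferguson,
Kaiser and Kr\'al'~\cite{FKK} ($32/11$) and Liu~\cite{Liu} ($43/15$), and
the conjecture was proved by Dvo\v{r}\'ak, Sereni and Volec~\cite{DSV}.

The value $14/5$ is attained by two cubic graphs $F_{14}^{(1)}$ and
$F_{14}^{(2)}$ on 14 vertices. The strongest general result to date is due
to Dvo\v{r}\'ak, Lidick\'y and Postle~\cite{DLP}: every other connected
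triangle-free subcubic graph has $\chi_f\leq11/4$. This is in turn attained
by two graphs $F_{11}$ and $F_{22}$, and the same authors proposed the
following.

\begin{conjecture}[\cite{DLP}]\label{conj}
A triangle-free subcubic graph containing none of $F_{14}^{(1)}$,
$F_{14}^{(2)}$, $F_{11}$ and $F_{22}$ has fractional chromatic number at
most $19/7$.
\end{conjecture}

Cames van Batenburg, Goedgebeur and Joret~\cite{CGJ} conjectured the bound
$8/3$ when two more graphs are excluded, and proved the corresponding bound
on the independence number. To our knowledge, it was not known whether any
finite list of 2-connected exceptions suffices to bring the bound on
$\chi_f$ below $11/4$. We show that one does.

\begin{theorem}\label{t:main}
Let $\mathcal E$ be the family of 2-connected triangle-free subcubic graphs
with fractional chromatic number at least $11/4$. Then $\mathcal E$ is
finite, and each of its members has at most one vertex of degree two.
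Moreover, there is $\eps>0$ such that every triangle-free subcubic graph
with no subgraph in $\mathcal E$ has fractional chromatic number at most
$11/4-\eps$.
\end{theorem}

Theorem~\ref{t:main} is a qualitative form of Conjecture~\ref{conj} and
does not settle it. The conjecture predicts that $\mathcal E$ consists of
the four graphs above and that one can take $\eps=1/28$. We do not
determine $\mathcal E$. Our proof is effective, but the value of $\eps$ it
gives is very small and we do not compute it. Under a girth assumption, we
reach the constant conjectured in~\cite{CGJ}:

\begin{theorem}\label{t:girth}
Every subcubic graph of girth at least eight has fractional chromatic
number at most $8/3$.
\end{theorem}

As far as we know, this was previously available only for sufficiently
large girth; see~\cite{HZ,KKV}.

The proof of Theorem~\ref{t:main} relies on the computer-assisted main
theorem of~\cite{DLP}, stated in Section~\ref{sec:marked}, and needs no
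further computation. The proof of Theorem~\ref{t:girth} is self-contained.
Several ideas are borrowed. Asking more of vertices of degree two goes back
to~\cite{HT1}. Replacing one side of a 2-edge-cut by a path, and averaging
over deleted closed neighbourhoods, come from~\cite{DSV}. Handling 4-cycles
by a combination of reductions, none of which works alone, follows~\cite{DLP}.
We perform many such reductions at once, far from each other, and show that
together they benefit every vertex.

We close the section with notation. Subgraphs are identified with their
vertex sets. For a set $X$ of vertices, $\bd X$ is the set of edges of $G$
with exactly one end in $X$, $N(X)$ is the set of vertices outside $X$ with
a neighbour in $X$, and $N[X]=N(X)\cup X$. The set of vertices at distance
two from $v$ is $N_2(v)$. Note that if $G$ is 2-connected and
$1\leq|\bd X|\leq3$, then $G[X]$ and $G-X$ are connected. A
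\emph{pentagon} is a 5-cycle. The graph $K_4^+$ consists of a cycle
$c_1c_2c_3c_4$, four more vertices $d_1,\dots,d_4$, the edges $c_id_i$, and
the two edges $d_1d_3$ and $d_2d_4$, which we call its \emph{handles}.

\section{Marked graphs and obstructions}
\label{sec:marked}

Until the end of Section~\ref{sec:averaging}, the \emph{mass} of an event
is 11 times its probability. The mass of a vertex in a random set is the
mass of the event that the set contains it. Probability spaces are
non-atomic, so events can be split at will.

A \emph{marked graph} is a pair $(H,B)$, where $H$ is triangle-free and
subcubic and $B$ is a set of vertices of degree at most two, called
\emph{marked}. A \emph{colouring} of $(H,B)$ is a random independent set in
which the marked vertices have mass 5 and all the others have mass 4. An
\emph{obstruction} is a minimal induced subgraph $K$ such that
$(K,B\cap K)$ has no colouring. Thus, a marked graph without obstructions
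has a colouring. A \emph{nail} of $K$ is an unmarked vertex of degree two
in $K$.

In the language of~\cite{DLP}, an obstruction is a valid critical e-graph
with external degree 2 on $B$ and 3 elsewhere. Such graphs have minimum
degree at least two, and they satisfy the following.

\begin{theorem}[{\cite[Theorem 2.3]{DLP}}]\label{t:dlp}
Up to isomorphism, there are only finitely many obstructions. Moreover:
\begin{enumerate}[\quad(a)]
\item an obstruction has at most two nails, and if it has two, then it is
  a pentagon or $K_4^+$,
\item an obstruction with exactly one nail has at least three marked
  vertices,
\item no obstruction has exactly three vertices of degree two.
\end{enumerate}
\end{theorem}

Let $M\geq14$ be the largest number of vertices of an obstruction. Since
$5+5\leq11$, colourings of the two sides of a bridge can be coupled so that
its ends are never chosen together. Hence obstructions are 2-connected.
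Every edge of $H$ leaving an obstruction $K$ starts at a nail, so $K$ is of
one of three types:
\begin{enumerate}[\quad(O1)]
\setcounter{enumi}{-1}
\item $K$ has no nail; it is then a component of $H$, and the number of
  its marked vertices is not three,
\item $K$ has one nail and at least three marked vertices,
\item $K$ is a pentagon with three marked vertices, or $K_4^+$ with two.
\end{enumerate}
In the first two cases, every 2-connected subgraph of $H$ that meets $K$ is
contained in $K$.

\section{Moves}
\label{sec:moves}

From here until the end of Section~\ref{sec:averaging}, $G$ is a
2-connected triangle-free subcubic graph with at least $10M$ vertices, and
$w\colon V(G)\to[0,\infty)$ is a weight function. Let $\alpha$ be the
largest weight of an independent set, and put
\[
\theta=11\alpha-4w(V(G)).
\]
Our goal is to show that $w(V(G))=O(\theta)$. The implied constants, and
all quantities described as bounded, are independent of $G$ and $w$.

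A \emph{move} consists of disjoint sets $X,Y\subseteq V(G)$ with
$N(X)\subseteq Y$ and a marked graph $(H,B)$. The graph $H$ is obtained
from $G-X$ by adding at most two \emph{new} vertices, whose neighbours are
new or in $Y$, and $B$ consists of new vertices and vertices of $Y$. Unless
stated otherwise, $Y=N(X)$. The \emph{support} of the move is $X\cup Y$.
The move is \emph{safe} if $(H,B)$ has no obstruction.

A \emph{trace} is a colouring $J$ of the marked subgraph of $H$ induced by
$Y$ and the new vertices. A \emph{repair} of $J$ is a random independent
set $I$ of $G[X\cup Y]$, coupled with $J$ so that $I\cap Y\subseteq J$. The
move has \emph{gain} $\gamma$ if every trace has a repair with
\[
11\,\Ex\,w(I)\geq4w(X\cup Y)+\gamma .
\]

\begin{observation}\label{o:safe}
A move with at most one marked vertex is safe if it has no new vertices, or
if $1\leq|\bd X|\leq3$ and $|X|\leq6M$.
\end{observation}
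\begin{proof}
An obstruction $K$ would be of type (O0). In the first case, this gives
$|\bd K|\leq1$. In the second, $H$ is connected and has more than $M$
vertices. Both are impossible.
\end{proof}

In particular, $(G,\emptyset)$ has a colouring, and so $\theta\geq0$.

\begin{lemma}\label{l:sum}
Consider a family of safe moves whose supports have bounded diameter in
$G$, such that each vertex lies in a bounded number of the supports. Then
the sum of their gains is at most $O(\theta)$.
\end{lemma}
\begin{proof}
Split the family into a bounded number of subfamilies, in each of which the
supports are at mutual distance greater than $M$. Perform all moves of one
subfamily simultaneously. An obstruction in the resulting marked graph is
connected and has at most $M$ vertices, so it meets the support or the new
vertices of at most one move. It is then an obstruction for that move
alone, or for $(G,\emptyset)$, which is impossible.

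Thus there is a colouring, and it induces a trace for each move. Replace
each trace by its repair. The result is a random independent set of $G$ in
which the vertices outside the supports have mass 4. Hence the gains in the
subfamily add up to at most $\theta$.
\end{proof}

A set $Z\subseteq V(G)$ is \emph{light} if $w(Z)=O(\theta)$.

\begin{lemma}\label{l:spread}
The vertices within a bounded distance of a light set form a light set.
\end{lemma}
\begin{proof}
For an edge $xy$, the move with $X=\{x\}$ and $B=\{y\}$ is safe and has
gain $w(y)-4w(x)$. Summing over the edges with $x\in Z$ and $y\notin Z$, we
get $w(N(Z))\leq12w(Z)+O(\theta)$. Now iterate.
\end{proof}

A connected subgraph of bounded size is \emph{reducible} if there is a safe
move with gain at least $c\,w(z)$, where $c>0$ is an absolute constant and
both the support and the vertex $z$ lie within a bounded distance of the
subgraph. By Lemmas~\ref{l:sum} and~\ref{l:spread}, the union of reducible
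subgraphs is light. For example, a vertex $z$ of degree two is reducible:
take $X=\emptyset$ and $Y=B=\{z\}$.

\section{Analysis: small cuts and 4-cycles}
\label{sec:cuts}

We now show that three more kinds of configurations cover a light set. By
Lemma~\ref{l:spread}, each proof may disregard the configurations within
distance $2M$ of one treated earlier. We use this without further comment.
In particular, all vertices we meet have degree three in $G$. The symbol
$\blacktriangle$ closes each case.

Suppose that $\bd Q$ consists of edges $u_iv_i$ with $u_i\in Q$. The
\emph{pattern} of an independent subset of $Q$ is the set of those $i$ for
which it contains $u_i$. We write $23$ for $\{2,3\}$, and so on.

\begin{observation}\label{o:pattern}
Let $I_Q$ be a random independent subset of $Q$ whose pattern distribution
is a convex combination, with positive coefficients, of distributions
$\pi_1,\dots,\pi_k$. Then for some $j$, there is a random independent subset
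of $Q$ with pattern distribution $\pi_j$ and expected weight at least
$\Ex\,w(I_Q)$.
\end{observation}
\begin{proof}
Draw a pattern from $\pi_j$, and then draw $I_Q$ conditioned on that
pattern. The expected weights so obtained average to $\Ex\,w(I_Q)$.
\end{proof}

For a move with $X=Q$, a repair is then specified by saying on which events
each pattern is placed. The empty pattern takes all the remaining mass.

\begin{lemma}\label{l:two}
The union of all sets $Q$ with $|Q|\leq5M$ and $|\bd Q|=2$ is light.
\end{lemma}
\begin{proof}
As $G$ is 2-connected, $u_1\neq u_2$ and $v_1\neq v_2$. If $v_1v_2$ is an
edge, add $v_1$ and $v_2$ to $Q$ and rename. We may thus assume that
$u_1u_2$ is an edge or $v_1v_2$ is not.

An obstruction in $(G[Q],\{u_1\})$ would be of type (O0) and hence equal to
$G[Q]$, in which $u_2$ is a nail. So there is a colouring $I_Q$, and
$11\,\Ex\,w(I_Q)=4w(Q)+w(u_1)$. By Observation~\ref{o:pattern}, we may
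assume that either the patterns $1$ and $2$ have masses 5 and 4, or the
patterns $12$ and $1$ have masses 4 and 1. Let $X=Q$.

In the former case, add a path $v_1pqv_2$ and mark $p$. Place the pattern
$1$ where $p\in J$ and the pattern $2$ where $q\in J$. In the latter case,
$u_1u_2$ is not an edge, so neither is $v_1v_2$. Add a marked vertex $p$
adjacent to $v_1$ and $v_2$, and place both patterns where $p\in J$. Either
move is safe by Observation~\ref{o:safe} and has gain $w(u_1)$.
\end{proof}

\begin{lemma}\label{l:four}
The union of all 4-cycles of $G$ is light.
\end{lemma}
\begin{proof}
Let $C=c_1c_2c_3c_4$ be a 4-cycle, and let $d_i$ be the neighbour of $c_i$
outside $C$.

\begin{xcase}{1}{The vertices $d_i$ are not distinct.}
By symmetry, $d_1=d_3$. Let $X=\{c_3\}$, $Y=N[c_1]$ and $B=\{d_1\}$. The
repair adds $c_3$ whenever $c_1\in J$. This safe move has gain $w(d_1)$.
\end{xcase}

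\begin{xcase}{2}{$C$ lies in a copy of $K_4^+$ whose intersection with
another copy is a handle $ab$ of both.}
For $j=1,2$, let $a_jx_jb_jy_j$ be the 4-cycle of the $j$-th copy, with
$a_j$ adjacent to $a$ and $b_j$ to $b$. Let $x'_jy'_j$ be its other handle,
with $x'_j$ adjacent to $x_j$. Let $X$ consist of $a$, $b$ and the two
4-cycles, and mark nothing. This move is safe.

The event $A_j$ that $J$ meets $\{x'_j,y'_j\}$ has mass 8, so we can choose
an event $\Omega\subseteq A_1\cap A_2$ of mass 3. On $\Omega$, add
$a_1,b_1,a_2,b_2$. Outside $\Omega$, add one of $a,b$ by an independent fair
coin, and do the following for $j=1,2$. Outside $A_j$, add $x_j$ and $y_j$.
The event $A_j\setminus\Omega$ has mass 5, and each of $x'_j,y'_j$ has mass
at least 1 on it. Add $x_j$ on a part of mass 1 where $y'_j\in J$, and add
$y_j$ on a part of mass 1 where $x'_j\in J$. On the remaining part, of mass
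3, add $a_j$ if $b$ was chosen and $b_j$ if $a$ was chosen.

The vertices $a_j$ and $b_j$ receive mass $9/2$ and all others receive mass
4, so the gain is at least $w(a_1)/2$.
\end{xcase}

\begin{xcase}{3}{Neither of the above holds.}
We run the following argument twice: first for the 4-cycles contained in a
copy of $K_4^+$, and then for all others. In the second round, we may
assume that there is no copy of $K_4^+$ nearby.

Put $W=C\cup\{d_1,d_3\}$ and $E=N(W)\setminus\{d_2,d_4\}$. The set $E$ is
nonempty, for otherwise at most two edges would leave $W\cup\{d_2,d_4\}$.
For $e\in E$, consider two moves.
\begin{itemize}
\item Let $X=C$ and $B=\{d_1,d_3\}$. For $i=2,4$, add $c_i$ whenever
  $d_i\notin J$. The gain is
  $\gamma_1=3w(\{c_2,c_4\})-4w(\{c_1,c_3\})+w(\{d_1,d_3\})$.
\item Let $X=W$ and $B=\{d_2,d_4,e\}$. Always add $c_1$ and $c_3$. The gain
  is $\gamma_2=7w(\{c_1,c_3\})-4w(\{c_2,c_4,d_1,d_3\})+w(\{d_2,d_4,e\})$.
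\end{itemize}
Shifting all indices by one, and omitting the mark on $e$, gives two more
moves with gains $\gamma'_1$ and $\gamma'_2$. Since
\[
3\gamma_1+3\gamma'_1+\gamma_2+\gamma'_2=w(e),
\]
one of the four gains is at least $w(e)/8$. It remains to choose $e$ so
that all four moves are safe.

An obstruction $K$ of type (O0) would have at most two marked vertices, so
$|\bd K|\leq2$, which is excluded. Suppose that $K$ is a copy of $K_4^+$.
Then we are in the first round, and $K$ contains a marked vertex $d_i$. It
therefore contains $d_id_{i+2}$ as a handle. If $K$ met the copy containing
$C$ in any further vertex, the two would share both handles and form a
component of $G$. Hence Case~2 applies, a contradiction.

Any other obstruction has three marked vertices. So suppose that for each
$e\in E$, the second move has an obstruction $K_e$ containing $d_2$, $d_4$
and $e$. No $K_e$ contains all of $E$, since then only the edges at its
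nails could leave $W\cup K_e$. Thus, for each $e$, some $K_{e'}$ meets
$K_e$ and is not contained in it. It follows that all the $K_e$ are
pentagons, and that they are not all the same.

Each of these pentagons contains $d_2$, $d_4$ and all their neighbours in
$G-W$. If $d_2d_4$ is not an edge, this determines the pentagon. So
$d_2d_4$ is an edge, and there are exactly two pentagons, $d_2d_4pzq$ and
$d_2d_4pz'q$. The vertices $p$ and $q$ have no neighbour in $W$, so
$E=\{z,z'\}$. But then no edge leaves the union of $W$ and the two
pentagons, a contradiction.
\end{xcase}
\end{proof}

\begin{lemma}\label{l:three}
The union of all sets $Q$ with $2\leq|Q|\leq3M$ and $|\bd Q|=3$ is light.
\end{lemma}
\begin{proof}
The three edges of $\bd Q$ form a matching, since otherwise adding or
removing one vertex would give a set treated in Lemma~\ref{l:two}. If two
of the $v_i$ are adjacent, add them to $Q$ and rename. We may thus assume
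that two of the $u_i$ are adjacent or no two of the $v_i$ are.

The marked graph $(G[Q],\{u_1,u_2,u_3\})$ has no obstruction $K$. Indeed,
type (O0) would force $K=G[Q]$, which has three marked vertices. Otherwise,
as there are no 4-cycles, $K$ contains all three $u_i$, and
$Q\setminus K$ is a nonempty set left by at most two edges. Hence there is
a colouring $I_Q$, and $11\,\Ex\,w(I_Q)=4w(Q)+\sum_iw(u_i)$.

Let $m(\sigma)$ be the mass of the pattern $\sigma$. Throughout,
$\{i,j,k\}=\{1,2,3\}$. Since each $u_i$ has mass 5, the difference
$m(i)-m(jk)$ does not depend on $i$. On nonempty patterns, $m$ is therefore
a convex combination of the following assignments, using at most one of the
last two:
\begin{itemize}
\item $T$, with mass 5 on $123$,
\item $P_i$, with mass 5 on each of $i$ and $jk$,
\item $D$, with mass $5/2$ on each of $12$, $13$ and $23$,
\item $S$, with mass 5 on each of $1$, $2$ and $3$.
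\end{itemize}
Their total masses are $5$, $10$, $15/2$ and $15$, while that of the
combination is at most 11. If $S$ occurs, the combination can thus be
rewritten in terms of $T$, the $P_i$, and the mixtures $\frac25T+\frac35S$
and $\frac45P_i+\frac15S$, which have total mass exactly 11. By
Observation~\ref{o:pattern} and symmetry, we may assume that $m$ is one of
the rows of the following table.
\begin{center}
\begin{tabular}{c|ccccccc}
 & $1$ & $2$ & $3$ & $12$ & $13$ & $23$ & $123$\\\hline
$\pi_1$ & & & & & & & 5\\
$\pi_2$ & 5 & & & & & 5 & \\
$\pi_3$ & 5 & 1 & 1 & & & 4 & \\
$\pi_4$ & & & & 5/2 & 5/2 & 5/2 & \\
$\pi_5$ & 3 & 3 & 3 & & & & 2
\end{tabular}
\end{center}

All our moves have $X=Q$. When both $u_i$ and $v_i$ are chosen, the repair
discards the lighter one. Let $\kappa_i$ be the mass of this event, and put
$t_i=\min\{w(u_i),w(v_i)\}$. The gain is then at least
\[
\sum_i(1-\kappa_i)\,t_i+w(B\cap Y).
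\]
The \emph{plain move} has no new vertices and marks $v_1,v_2,v_3$, so its
gain is at least $\sum_i(2-\kappa_i)t_i$. It is safe: type (O0) is excluded
because $G-Q$ is connected and large, and any other obstruction $K$ would
contain all three $v_i$, giving $|\bd{Q\cup K}|\leq2$. The other moves below
are safe by Observation~\ref{o:safe}. In each case, we find a gain of at
least $t_1/3$.

\begin{xcase}{1}{$m=\pi_1$.}
No two of the $u_i$ are adjacent, so neither are two of the $v_i$. Add an
unmarked vertex $p$ adjacent to $v_1,v_2,v_3$. Place $123$ wherever
$p\in J$, and with conditional probability $1/7$ elsewhere. Then
$\kappa_i=4/7$ for each $i$.
\end{xcase}

\begin{xcase}{2}{$m=\pi_4$ or $m=\pi_5$.}
Use the plain move, and let $x_i$ be the indicator of $v_i\in J$. For
$\pi_4$, given $J$, choose the pattern $jk$ with probability
$\frac5{34}(2+x_i-x_j-x_k)$. These numbers are nonnegative and sum to less
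than 1, and each pattern receives mass $5/2$. The conditional probability
of choosing $u_i$ is $\frac5{17}(2-x_i)$, so $\kappa_i=25/17$.

For $\pi_5$, choose the pattern $i$ with probability
$\frac19(2-x_i+x_j+x_k)$ and the pattern $123$ with probability
$\frac19(3-x_1-x_2-x_3)$. These numbers sum to 1 and give the required
masses. The conditional probability of choosing $u_i$ is
$\frac19(5-2x_i)$, so $\kappa_i=5/3$.
\end{xcase}

\begin{xcase}{3}{$m=\pi_2$ or $m=\pi_3$, and $v_2v_3$ is not an edge.}
Add a path $v_1qp$, join $p$ to $v_2$ and $v_3$, and mark $q$. Place $1$
where $q\in J$, place $23$ where $p\in J$, and place what is left on the
remaining event of mass 2. Then $\kappa_1=0$ and
$\kappa_2,\kappa_3\leq1$.
\end{xcase}

\begin{xcase}{4}{$m=\pi_2$ or $m=\pi_3$, and $v_2v_3$ is an edge.}
Let $\Phi$ be the event that $v_2,v_3\notin J$. In the plain move, $\Phi$
has mass 1. Place the pattern $1$ outside $\Phi$ where $v_1\notin J$. Place
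$23$ on $\Phi$, and distribute what is left uniformly over the remaining
event, on which exactly one of $v_2,v_3$ is in $J$. Then $\kappa_1=0$ and
$\kappa_2+\kappa_3=4$, so the gain is at least $2t_1-2|t_2-t_3|$.

Next, $v_1v_2$ is not an edge, since otherwise only two edges would leave
$N[Q]$. Consider the move that adds a marked vertex adjacent to $v_1$ and
$v_2$. Now $\Phi$ has mass 3, and there is an event $\Omega$ of mass 2 on
which $v_1,v_2\in J$. Outside $\Phi\cup\Omega$, the vertex $v_1$ has mass at
most 2. Split this complement into an event $\Psi$ of mass 1 and an event
of mass 5 on which $v_1$ has mass at most 1. Place the pattern $1$ on the
latter and $23$ on $\Phi$. For $\pi_2$, place $23$ on $\Omega$. For $\pi_3$,
divide $\Omega$ equally between $23$ and $3$, and place $2$ on $\Psi$. Then
$\kappa_1\leq1$, $\kappa_2\leq2$ and $\kappa_3=0$, so the gain is at least
$t_3-t_2$.

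A symmetric move has gain at least $t_2-t_3$. One of the three gains is at
least $2t_1/3$.
\end{xcase}
\end{proof}

\section{Analysis: clean vertices}
\label{sec:clean}

Let $Z$ be the union of the vertices of degree two and the sets in
Lemmas~\ref{l:two}--\ref{l:three}. It is light. A vertex is \emph{clean} if
its distance from $Z$ exceeds $3M$. All sets $W$ in this section lie within
distance $3M$ of a clean vertex and have fewer than $3M$ vertices. They
contain no vertices of degree two in $G$ and no vertices of 4-cycles, and
\begin{equation}\label{eq:cut}
|\bd W|\geq4\quad\text{whenever }|W|\geq2.
\end{equation}
Adding or removing one vertex, we also see that
\begin{equation}\label{eq:matching}
\text{if $|W|\geq3$ and $|\bd W|=4$, then $\bd W$ is a matching.}
\end{equation}

For a clean vertex $v$, an \emph{obstruction for $v$} is an obstruction in
the marked graph $(G-N[v],N_2(v))$.

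\begin{lemma}\label{l:obstr}
Let $v$ be clean and $B\subseteq N_2(v)$. Every obstruction $K$ in
$(G-N[v],B)$ contains exactly three vertices of $N_2(v)$. They all lie in
$B$, and they are adjacent to three different neighbours of $v$. Either $K$
is a pentagon, or it has one nail and $|\bd K|=|\bd{K\cup N[v]}|=4$.
Distinct obstructions for $v$ are disjoint.
\end{lemma}
\begin{proof}
Since $K$ is not a component of $G$, it has a marked vertex, and so it lies
near $v$. Let $k=|K\cap N_2(v)|$, and let $j\leq2$ be the number of nails
outside $N_2(v)$. Then $|\bd K|=k+j$ and $|\bd{K\cup N[v]}|=6-k+j$.

By~\eqref{eq:cut}, $j\neq0$. If $j=2$, then $K$ is a pentagon with three
marked vertices. If $j=1$, then $k=3$; in this case $K$ is not a pentagon,
so it has no second nail. Two of the marked vertices cannot have a common
neighbour in $N(v)$, by the absence of short cycles in the first case and
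by~\eqref{eq:matching} in the second.

Suppose that two obstructions $K\neq K'$ for $v$ meet. By minimality,
neither contains the other. Hence both are pentagons, and each contains the
two edges that leave the other at its nails. All edges of $\bd{K\cup K'}$
therefore end in $N(v)$. There are at least four of them, so at most two
edges leave $K\cup K'\cup N[v]$, contrary to~\eqref{eq:cut}.
\end{proof}

An obstruction for $v$ that is not a pentagon is called \emph{large}. We
give \emph{shares}, summing to 1, to the three marked vertices of each
obstruction for $v$. If the obstruction is large, or its marked vertices
are consecutive on a pentagon, then each share is $1/3$. Otherwise, two of
the marked vertices are adjacent and receive $1/4$ each. The third, called
the \emph{apex}, receives $1/2$. The \emph{load} $\lambda(u)$ of a vertex
$u$ is the sum of its shares over all clean $v$ and all obstructions for
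$v$. It is a multiple of $1/12$.

\begin{lemma}\label{l:large}
If $u$ is a marked vertex of a large obstruction, then
$\lambda(u)\leq5/6$.
\end{lemma}
\begin{proof}
Let $K$ be this obstruction, for a vertex $v$ with
$N(v)=\{d_1,d_2,d_3\}$, and let $K^+=K\cup N[v]$. Write
\[
\bd K=\{u_1d_1,u_2d_2,u_3d_3,xx'\},\qquad
\bd{K^+}=\{d_1e_1,d_2e_2,d_3e_3,xx'\},
\]
where $u=u_1$ and $x$ is the nail. Both sets are matchings. Suppose that
$u$ is also a marked vertex of an obstruction $K'$ for a vertex $v'\neq v$.
It suffices to show that there is at most one such $v'$.

\begin{xcase}{1}{$K'$ is large and neither of $K,K'$ contains the other.}
The set $K\cap K'$ contains $u$ and one of its neighbours. In the identity
\[
|\bd{K\cap K'}|+|\bd{K\cup K'}|=8-2e(K\setminus K',K'\setminus K),
\]
where $e(\cdot,\cdot)$ counts edges, \eqref{eq:cut} forces both terms on the
left to be 4 and the last term to vanish. By 2-connectivity, $K\cap K'$
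sends at least two edges to each of $K\setminus K'$ and $K'\setminus K$. So
exactly two edges of $\bd K$ end in $K'$, and $K'$ contains one or two of
the $d_i$.

If $v\in K'$, then some $d_i\notin K'$ has two neighbours in $K\cup K'$. If
$v\notin K'$ and $K'$ contains two of the $d_i$, then $v$ has two neighbours
in $K\cup K'$. Both contradict~\eqref{eq:matching}. In the remaining case,
at most three edges leave $K^+\cup K'$, contradicting~\eqref{eq:cut}.
\end{xcase}

\begin{xcase}{2}{$K'$ is large and one of $K,K'$ contains the other.}
By symmetry, $K\subseteq K'$. If $K=K'$, then $v$ and $v'$ have two common
neighbours, giving a 4-cycle. Otherwise, the edge leaving $K'$ at $u$ is
$ud_1$, so $d_1\in N(v')$. Being 2-connected, $K'$ contains $d_2$ or $d_3$.
If $v\in K'$, then $d_1$ has two neighbours in $K'$. If $v\notin K'$, then
$v$ lies outside $K'\cup N[v']$ and has two neighbours in it. Both
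contradict~\eqref{eq:matching}.
\end{xcase}

\begin{xcase}{3}{$K'$ is a pentagon.}
Suppose first that $K'\subseteq K$. Then $v'=e_1$. The two neighbours of
$e_1$ other than $d_1$ lie outside $K^+$ and have neighbours in $K'$. Both
must equal $x'$, which is absurd.

Thus $K'$ consists of a path in $K$, a path outside $K$, and two edges of
$\bd K$. Each path has at least two vertices, and no two of
$d_1,d_2,d_3,x'$ are adjacent. So the inner path is an edge $ua$ with
$a\in\{u_2,u_3,x\}$, and the outer path is $d_1vd_2$, $d_1vd_3$ or
$d_1e_1x'$. The third neighbour $b$ of $u$ is not incident with $\bd K$,
since otherwise $K\setminus\{u,a,b\}$ would violate~\eqref{eq:cut}. Hence
$u$ determines $a$ and $K'$. Moreover, $v'$ is adjacent to $b$, so
$v'\in K$.

Some marked vertex $t$ of $K'$ lies on the outer path. Its neighbour $t'$
outside $K'$ is adjacent to $v'$ and does not lie in $K$. So
$t'\in\{d_1,d_2,d_3,x'\}$, and $t$ is the middle vertex of the outer path.
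As $e_1$ is adjacent to neither $d_2$ nor $d_3$, we have $t=v$. Thus $v'$ is
the vertex of $\{u_2,u_3\}$ other than $a$.
\end{xcase}
\end{proof}

\begin{lemma}\label{l:load}
Every clean vertex $u$ has $\lambda(u)\leq1$. If all vertices within
distance two of $u$ are clean, then one of them has load at most $11/12$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:large}, we may assume that all shares of $u$ come from
pentagons. Let $N(u)=\{a,b,c\}$, and let $N_2(u)$ consist of the neighbours
$a_1,a_2$ of $a$, the neighbours $b_1,b_2$ of $b$ and the neighbours
$c_1,c_2$ of $c$. The two vertices of each pair are \emph{siblings}. A
\emph{link} is an edge with both ends in $N_2(u)$. A \emph{connector} is a
vertex at distance three from $u$ with at least two neighbours in $N_2(u)$.
Siblings are not linked, and have no common neighbour outside $N(u)$.

A vertex $v\in N_2(u)$ is \emph{active} if $u$ has a share in an obstruction
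for $v$. This obstruction is unique. Suppose that $c_1$ is active and its
obstruction is $uaa_1b_1b$. The two neighbours of $c_1$ other than $c$ are
adjacent to two of $a,a_1,b_1,b$. Up to exchanging the roles of $a$ and $b$,
the vertex $c_1$ is of one of four kinds:
\begin{center}
\begin{tabular}{c|c|c|c}
kind & linked to & has a connector to & share of $u$\\\hline
A & $a_2$, $b_2$ & & $1/3$\\
B & $a_2$ & $a_1$ & $1/3$\\
C & $a_2$ & $b_1$ & $1/4$\\
D & & $a_1$, $b_1$ & $1/2$
\end{tabular}
\end{center}
In kind D, the two connectors are distinct. We will repeatedly use the
following consequence:
\begin{quote}
($*$) if an active vertex is linked to $t$, then the sibling of $t$ is an
end of the link in its obstruction.
\end{quote}

Let $\ell$ be the number of links and $p$ the number of connectors, $p_3$ of
which have three neighbours in $N_2(u)$. Suppose that $s$ vertices of
$N_2(u)$ have a link or a connector, and that $f$ of them are \emph{full},
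meaning that both their edges not going to $N(u)$ are links or go to
connectors. Active vertices are full. Let $W$ consist of $N[u]$, these $s$
vertices and the connectors. Then $4\leq|\bd W|\leq6+s-2\ell-p-2p_3$, so
\begin{equation}\label{eq:budget}
2\ell+p+2p_3\leq s+2\leq8.
\end{equation}
Since $s+f=2\ell+2p+p_3$, this also gives $f\leq p+2$.

\begin{xcase}{1}{Some active vertex is of kind D.}
Let it be $c_1$ as above, with connectors $y$ to $a_1$ and $y'$ to $b_1$. We
claim that $a_1$ is not active. Otherwise, by ($*$), the link in its
obstruction is $b_2c_2$, and $y$ is adjacent to $b_2$. Then $\ell\geq2$,
$p\geq2$ and $p_3\geq1$. By~\eqref{eq:budget}, these are equalities and
$s=6$. But then $a_2$ has no link or connector, a contradiction. Similarly,
$b_1$ is not active.

None of $a_2,b_2,c_2$ is linked to $a_1$, $b_1$ or $c_1$. Hence, if $a_2$ or
$b_2$ is active, then it is of kind D and the link in its obstruction joins
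the other two of $a_2,b_2,c_2$. By the claim, those two are not active. So
there is at most one active vertex besides $c_1$, and $\lambda(u)\leq1$.

Equality requires the second active vertex to be of kind D. Its link and
connectors then join $a_2,b_2,c_2$ to one another, since $c_2$ is adjacent
to neither $y$ nor $y'$. Thus $\ell\geq2$ and $p\geq4$.
By~\eqref{eq:budget}, we have $|\bd W|=4$, and $G[W]$ has no edges other
than those described.
\end{xcase}

\begin{xcase}{2}{No active vertex is of kind D.}
We may assume that at least three vertices are active, as otherwise
$\lambda(u)\leq2/3$. Each of them has a link, so there are two links of the
form $a_1b_1$ and $c_1a_2$. If these were the only ones, then by ($*$) only
$b_1$ and $c_1$ could be active. If $\ell\geq4$, then $p=0$ and $f\leq2$.
Hence $\ell=3$, and so $p\leq2$, $p_3=0$ and $f\leq4$.

Suppose that $c_1$ is of kind A, so the links are $a_1b_1$, $c_1a_2$ and
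$c_1b_2$. Then $c_2$ is not active, and by ($*$) neither are $a_2$ and
$b_2$. So $a_1$ and $b_1$ are active, which requires a connector from $a_1$
to $b_2$ and another from $b_1$ to $a_2$. Now $p=2$ and $s=5$, contrary
to~\eqref{eq:budget}.

Suppose that $c_1$ is of kind B. Then $a_1$ is full, and its only connector
leads to $c_1$ alone. If $a_1$ were active, ($*$) would force the link in
its obstruction to be $b_2c_1$, whereas the only link at $c_1$ is $c_1a_2$.
Since $f\leq4$, exactly three vertices are active and $a_1$ is the only
other full vertex. Any active vertex of kind B must then have a connector
to $a_1$, so it is $c_1$. Thus $\lambda(u)=1/3+2/4=5/6$.

Otherwise, there are at most four active vertices, all of kind C, and
$\lambda(u)\leq1$.
\end{xcase}

This proves the first assertion. We have also shown that $\lambda(u)=1$
only if there are two active vertices of kind D, or four of kind C and
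$\ell=3$.

For the second assertion, we may assume that $\lambda(u)=1$. Then $u$ is a
marked vertex of a pentagon with an apex, and it suffices to find a vertex
of load less than 1 on this pentagon. Suppose that the apex has load 1.
Rename it $u$ and use the notation of Case~1, so that the pentagon is
$uaa_1b_1b$ and $|\bd W|=4$.

The vertex $a_1$ has a share $1/4$ in this pentagon, so it can have load 1
only if $N_2(a_1)$ spans three edges. Now
$N_2(a_1)=\{u,a_2,b,y',c_1,e\}$, where $e$ is the neighbour of $y$ outside
$W$. By~\eqref{eq:matching}, $e$ has no other neighbour in $W$. The only
edges spanned are therefore $ub$ and $y'c_1$, and $\lambda(a_1)<1$.
\end{proof}

\section{Averaging}
\label{sec:averaging}

\begin{proposition}\label{p:large}
There is $\eps_0>0$ such that every 2-connected triangle-free subcubic graph
$G$ with at least $10M$ vertices has $\chi_f(G)\leq11/4-\eps_0$.
\end{proposition}
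\begin{proof}
For each clean vertex $v$, consider the following move with $X=N[v]$. Mark
all of $N_2(v)$ except one lightest marked vertex from each obstruction for
$v$. By Lemma~\ref{l:obstr}, the move is safe. The repair adds $v$, so the
gain is
\[
7w(v)-4w(N(v))+w(N_2(v))-\sum_K\ \min_{u\in K\cap N_2(v)}w(u),
\]
where $K$ runs over the obstructions for $v$. Replace each minimum by the
average of the three weights according to their shares. This does not
increase the expression. Now sum over all clean $v$; by Lemma~\ref{l:sum},
the sum is at most $O(\theta)$.

Let $V_1$ be the set of vertices $u$ such that every vertex within distance
two of $u$ is clean. For $u\in V_1$, the coefficient of $w(u)$ in the sum is
\[
7-4\cdot3+6-\lambda(u)=1-\lambda(u),
\]
which is nonnegative by Lemma~\ref{l:load}. The other vertices have bounded
coefficients, and they form a light set by Lemma~\ref{l:spread}. It follows
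that the set $L=\{u\in V_1:\lambda(u)\leq11/12\}$ is light.

By Lemma~\ref{l:load}, every vertex of $G$ is within distance two of $L$ or
within a bounded distance of $Z$. So $V(G)$ is light, say
$w(V(G))\leq c_0\theta$ for an absolute constant $c_0$. Equivalently,
$11\alpha\geq(4+1/c_0)\,w(V(G))$. Since $w$ was arbitrary,
Lemma~\ref{l:equiv} gives $\chi_f(G)\leq11/(4+1/c_0)$.
\end{proof}

\section{Subcubic graphs}
\label{sec:subcubic}

We can now prove Theorem~\ref{t:main}. By Proposition~\ref{p:large}, the
members of $\mathcal E$ have fewer than $10M$ vertices, so $\mathcal E$ is
finite. The other 2-connected triangle-free subcubic graphs with fewer than
$10M$ vertices are finitely many, and each has fractional chromatic number
less than $11/4$. Hence there is $\eps$ with
$0<\eps\leq\min\{\eps_0,3/4\}$ such that all 2-connected triangle-free
subcubic graphs outside $\mathcal E$ have $\chi_f\leq11/4-\eps$. Random
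independent sets giving a cutvertex the same probability can be coupled to
agree on it. So the fractional chromatic number of a graph is the maximum
over its blocks, and the bound extends to all triangle-free subcubic graphs
with no subgraph in $\mathcal E$.

Finally, suppose that some $F\in\mathcal E$ has two vertices $x$ and $y$ of
degree two. Arrange $10M$ copies of $F$ cyclically, and join $y$ in each
copy to $x$ in the next. The resulting graph is 2-connected, triangle-free
and subcubic, and it contains $F$. This contradicts
Proposition~\ref{p:large} and completes the proof of Theorem~\ref{t:main}.

\section{Graphs of girth at least eight}
\label{sec:girth}

In this section, the mass of an event is 16 times its probability, and
$d(x)$ denotes the degree of $x$. Theorem~\ref{t:girth} follows from
Lemma~\ref{l:equiv} and the next statement.

\begin{proposition}
Every subcubic graph $G$ of girth at least eight has a random independent
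set in which each vertex $x$ has mass at least $h(x)=9-d(x)$.
\end{proposition}
\begin{proof}
We use induction on the number of edges. Masses can always be decreased,
and random independent sets on the two sides of a bridge can be combined if
both its ends have mass at most 8. We may therefore assume that $G$ is
connected, bridgeless and of minimum degree at least two.

Let $\mathcal S$ consist of the sets $N(v)$ for all vertices $v$, and the
sets $\{v\}$ for the vertices $v$ of degree two. For $S\in\mathcal S$, both
$S$ and $N(S)$ are independent, and $G[N[S]]$ has diameter at most four.
Each vertex $x$ lies in exactly three members of $\mathcal S$. It lies in
$N(S)$ for exactly $2d(x)+1$ members: $N(x)$, and two others for each of
its neighbours.

Fix $S\in\mathcal S$. We say that $S$ \emph{kills} an edge if the edge lies
on no cycle of $G-N[S]$. For $x\notin N[S]$, let $k_S(x)$ be the number of
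killed edges at $x$, and put $b_S(x)=\min\{k_S(x),d(x)-1\}$. Delete the
bridges of $G-N[S]$, apply induction, reduce all masses to at most 8,
restore the bridges one at a time, and add $S$. We obtain a random
independent set of $G$ in which the vertices of $S$ have mass 16 and each
$x\notin N[S]$ has mass at least $h(x)+b_S(x)$.

Now choose $S$ uniformly at random. The vertex $x$ has mass at least $h(x)$
provided that
\[
\sum_{S:\,x\notin N[S]}b_S(x)\ \geq\ (2d(x)+1)h(x)-3(16-h(x))
=\begin{cases}12&\text{if }d(x)=3,\\8&\text{if }d(x)=2.\end{cases}
\]

A \emph{lead} is a path $y_0y_1\dots y_k$ with $y_0=x$ and $1\leq k\leq3$
whose internal vertices have degree two. A set $S\in\mathcal S$
\emph{stops} the lead if $y_k\in N(S)$ and $y_{k-1}\notin S$. There are
exactly $2d(y_k)-2$ such sets. For each of them, $y_{k-1}\notin N[S]$
because $N(S)$ is independent. No earlier vertex of the lead is in $N[S]$
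either, as this would create a cycle of length at most seven. Hence
$x\notin N[S]$ and $S$ kills $xy_1$.

Leads with the same first edge are thus stopped by different sets. It
follows that an edge $xy$ is killed in this way by four sets if $d(y)=3$,
and by at least six if $d(y)=2$. By the girth assumption, no set stops two
leads with different first edges and total length at most three.

\begin{xcase}{1}{$d(x)=3$.}
If two neighbours of $x$ have degree two, the two corresponding edges
contribute at least $6+6$. Otherwise, two neighbours have degree three, and
no set stops both of the corresponding leads. So the three edges contribute
at least $4+4+4$.
\end{xcase}

\begin{xcase}{2}{$d(x)=2$.}
We need eight different sets that stop a lead. In each of the two
directions, at least four sets stop a lead of length at most two. We are
done unless some set $S$ stops two leads $xyz$ and $xy'z'$ of length two.
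The two leads of length one then provide four sets, and if $z$ or $z'$ has
degree three, its lead provides four more.

So let $z$ and $z'$ have degree two, and let $q$ and $q'$ be their other
neighbours. Then $q,q'\in S$, so $S=N(v)$ for the unique common neighbour
$v$ of $q$ and $q'$. Hence only one set has been counted twice, and we have
seven. The member of $\mathcal S$ that contains $v$ and differs from $N(q)$
and $N(q')$ stops both $xyzq$ and $xy'z'q'$. It therefore stops no shorter
lead, and it is the eighth.
\end{xcase}
\end{proof}

\end{document}
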